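\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[body={16.5cm,24cm}]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Modulational instability and all-time breather approximation in the vector nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each unstable mode of a plane wave in the $N$-component focusing nonlinear Schr\"odinger equation is known to generate an Akhmediev breather. We prove that these breathers and their superpositions describe the whole nonlinear stage of periodic modulational instability. Every perturbation of size $\epsilon$ in $H^1$ stays, for all time, within $C\epsilon^{\nu}$ of an explicit compact family of multi-Akhmediev breathers, where $\nu>0$. The family is determined by the dispersion relation. We also show that it consists of exactly the square-integrable potentials that have the Floquet multipliers of the plane wave, so it contains every homoclinic orbit. The results hold for any number of components and any period, and they allow multiple and resonant roots of the dispersion relation.

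\

\textbf{Key words:} Akhmediev breathers, modulational instability, isospectral set, H\"older stability, vector nonlinear Schr\"odinger equation.

MSC2010: 37K10, 37K45, 35Q55
\end{abstract}

\section{Introduction}

Akhmediev breathers (ABs) are exact solutions which grow out of a plane wave by modulational instability (MI) and then return to it \cite{AK}. For scalar integrable equations, such homoclinic orbits are associated with the complex double points of the Floquet spectrum \cite{EFM,LM}. This correspondence was extended to two coupled nonlinear Schr\"odinger equations in \cite{FMMW,FSW,WF}. For the vector nonlinear Schr\"odinger equation (VNLSE) with $N$ components, Ling and Zhao \cite{LZ} showed that the existence condition of an AB is the MI dispersion relation itself, and they constructed multi-ABs with a common period. They also observed numerically that non-ideal initial data develop the same patterns.

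Later studies have concentrated on perturbed data. In the scalar case, Grinevich and Santini \cite{GS} used the finite-gap method to describe a generic small periodic perturbation, at leading order, as a recurrence of multi-ABs. For two components, MI branches have been matched asymptotically with breather tails \cite{LMQ}, and recurrent vector ABs have been excited in simulations \cite{DWL}. The spectral theory of the periodic two-component Lax operator is developed in \cite{Kor}, but the periodic initial value problem still lacks a satisfactory solution (see the discussion in \cite{AB}). Energy methods apply to certain stable plane waves \cite{DR}, while an individual AB is unstable \cite{AFM}.

As far as we know, three questions about the VNLSE are not answered in this literature. Firstly, the Darboux transformation produces homoclinic orbits, but it does not show that there are no others. Secondly, an arbitrary small perturbation passes near the unstable background again and again, and no error bound for a breather description is available over unlimited times. Thirdly, the dispersion relation of a vector system can have multiple non-real roots, and three or more exponents can resonate. A description based on well separated modes does not cover these cases.

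We answer the three questions together. Theorem \ref{thm1} identifies the isospectral set of the plane wave with an explicit family $\cB$ of multi-ABs, which is the converse of the construction in \cite{LZ}. Theorem \ref{thm2}, the main result, bounds the distance from a perturbed solution to $\cB$ by $C\epsilon^\nu$ for all time. Section \ref{s2} collects estimates for the monodromy matrix, and section \ref{s3} defines $\cB$. The two theorems are proved in sections \ref{s4} and \ref{s5}. Section \ref{s6} gives examples, and section \ref{s7} discusses what remains open.

Several tools are borrowed. The Gram formula of section \ref{s3} is the binary Darboux transformation with a matrix spectral parameter \cite{MS,SSR}. Section \ref{s4} uses the ideas of rational Baker--Akhiezer functions \cite{SW} and of dressing by Volterra operators \cite{ZS}. Section \ref{s5} uses an approximate form of Novikov's stationary equations \cite{Nov} and the \L ojasiewicz inequality \cite{Loj,BM}. The strategy of proving stability of a whole family through conserved spectral data appears, for KdV multisolitons, in \cite{KV}.

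\section{The Floquet data of the plane wave background}\label{s2}

The equation and its plane wave are
\begin{equation}\label{vnls}
\ii\bq_t+\tfrac12\bq_{xx}+\bq\bq^\dag\bq=0,\qquad
q_j^0=a_j\ee^{\ii[b_jx+(|a|^2-b_j^2/2)t]},\quad j=1,\dots,N,
\end{equation}
where $|a|^2=\sum a_j^2$. Throughout, $a_j>0$ and the real numbers $b_j$ are distinct. Fix a period $L>0$ and put $\kappa=2\pi/L$. The ratios $q_j/q_j^0$ are $L$-periodic precisely when
\begin{equation}\label{bc}
\bq(x+L)=\Theta\bq(x),\qquad \Theta=\diag(\ee^{\ii b_1L},\dots,\ee^{\ii b_NL}).
\end{equation}
Let $X^k$ be the space of $H^k_{\rm loc}$ functions satisfying \eqref{bc}, with the norm of $H^k(0,L)$, and let $\langle h\rangle=L^{-1}\int_0^Lh\dd x$. The mass and the energy $\mathcal H=\frac12\int_0^L(|\bq_x|^2-|\bq|^4)\dd x$ are conserved. It is standard, by the Gagliardo--Nirenberg inequality, that the flow is globally well posed in $X^1$ and that bounded sets of data give solutions bounded in $X^1$ for all time.

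The symmetry group $\mathcal G$ consists of the unitary matrices commuting with $\Theta$. It is the group of diagonal phases unless $b_j-b_l\in\kappa\mathbb Z$ for some $j\ne l$.

With $D=-\ii\partial_x$, the spatial part of the Lax pair reads
\begin{equation}\label{lax}
D\Psi=(\lambda E+Q)\Psi,\qquad \Psi=\begin{pmatrix}\phi\\ \psi\end{pmatrix},\quad
Q=\begin{pmatrix}0&\bq^\dag\\ \bq&0\end{pmatrix},\quad E=\diag(1,0,\dots,0).
\end{equation}
For $\bq\in X^0$ let $\Phi(x,\lambda)$ be the fundamental matrix with $\Phi(0,\lambda)=I$. Put $\widehat\Theta=\diag(1,\Theta)$ and
\[
M(\lambda,x)=\widehat\Theta^{-1}\Phi(x+L,\lambda)\Phi(x,\lambda)^{-1},\qquad
\Delta(\lambda,\mu;\bq)=\det(\mu-M(\lambda,x)).
\]
Since $M(\lambda,x)=\Phi(x,\lambda)M(\lambda,0)\Phi(x,\lambda)^{-1}$, the function $\Delta$ is independent of $x$. It is invariant under $\mathcal G$. The temporal part $\Psi_t=V\Psi$ of the Lax pair \cite{LZ} gives $M_t=[V,M]$, so $\Delta$ is conserved for smooth solutions and, by approximation, for solutions in $X^1$. For real $\lambda$ the matrices $\Phi$ and $M$ are unitary, and Duhamel's formula gives
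\begin{equation}\label{lip}
\|M(\lambda,0;\bq)-M(\lambda,0;\bv)\|\le\sqrt L\,\|\bq-\bv\|_{X^0},\qquad\lambda\in\mathbb R .
\end{equation}

On the plane wave, \eqref{lax} has the solutions $\phi=\ee^{\ii\chi x}$, $\psi_j=q_j^0\phi/(\chi+b_j)$, where
\[
\lambda=\Lambda(\chi):=\chi-\sum_{j=1}^N\frac{a_j^2}{\chi+b_j}.
\]
Denote the roots of this equation by $\chi_0,\dots,\chi_N$ and put $\mu_s=\ee^{\ii L\chi_s}$. Then $\Delta(\lambda,\mu;\bq^0)=\Delta_0:=\prod_s(\mu-\mu_s)$. Note that $\Lambda$ maps the upper half-plane $\mathbb C_+$ into itself. As shown in \cite{LZ}, a linear perturbation proportional to $\ee^{\ii\alpha(x+\Omega t)}$, with $\Omega=\chi+\alpha/2$, obeys the dispersion relation
\begin{equation}\label{disp}
\mathcal D_\alpha(\chi):=\frac{\Lambda(\chi+\alpha)-\Lambda(\chi)}{\alpha}
=1+\sum_{j=1}^N\frac{a_j^2}{(\chi+b_j)(\chi+\alpha+b_j)}=0 .
\end{equation}
The number of unstable modes, denoted by $\delta$, is the total number of zeros in $\mathbb C_+$ of $\mathcal D_\kappa,\mathcal D_{2\kappa},\dots$, counted with multiplicity.

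For large $|\lambda|$ we label the roots so that $\chi_0=\lambda+O(1/\lambda)$ and $\chi_j=-b_j+O(1/\lambda)$. These expansions converge and have real coefficients. We call $\lambda$ \emph{exceptional} if two of the $\mu_s$ coincide, and we write $\omega=\max(1,|\ee^{\ii\lambda L}|)$.

\begin{lem}\label{lem1}
There are $R_0,c>0$ and an integer $m\ge1$ with the following properties.
\begin{itemize}
\item[(a)] For $|\lambda|\ge R_0$ and $1\le j\le N$, we have $\prod_{l\ge1,\,l\ne j}|\mu_j-\mu_l|\ge c|\lambda|^{-m}$.
\item[(b)] The disc $|\lambda|\le R_0$ contains finitely many exceptional points. Every other exceptional point is real and is a zero of exactly one difference $\mu_0-\mu_j$, with $|\mu_0'-\mu_j'|\ge c$ there. There are $O(R)$ of them with $|\lambda|\le R$.
\item[(c)] Every interval $[R,R+\kappa]$ with $R>R_0$ contains the radius of a \emph{good circle}, centred at $0$, on which $|\mu_0-\mu_j|\ge c\,\omega$ for all $j\ge1$.
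\end{itemize}
In particular, $\delta$ is finite.
\end{lem}
\textbf{Proof:} For distinct $j,l\ge1$ the function $\mu_j-\mu_l$ is holomorphic at $\infty$. If it vanished identically, we would have $\Lambda(\chi+\alpha)\equiv\Lambda(\chi)$ with $\alpha=b_l-b_j\neq0$, which is false. This proves (a).

The function $\chi_0-\chi_j=\lambda+b_j+O(1/\lambda)$ has derivative $1+O(\lambda^{-2})$, and for large $|\lambda|$ it is real only when $\lambda$ is real. Moreover $\prod_{r<s}(\mu_r-\mu_s)^2$ is entire and not identically zero. Together with (a), these facts give (b).

For (c), choose a radius $\rho$ such that all the numbers $\pm\rho+b_j$ are at distance at least $\kappa/(8N)$ from $\kappa\mathbb Z$. On that circle $\chi_0-\chi_j$ stays away from $\kappa\mathbb Z$, as required. Finally, if $\zeta\in\mathbb C_+$ is a zero of some $\mathcal D_{k\kappa}$ with $k\neq0$, then $\Lambda(\zeta)$ is a non-real exceptional point, and there are finitely many of these. $\square$

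For an arbitrary potential $\bq\in X^0$ we define, always with the multipliers $\mu_s$ of the plane wave,
\begin{equation}\label{Pi}
\Pi_s(\lambda,x)=\frac{\adj(\mu_s-M(\lambda,x))}{\prod_{r\ne s}(\mu_s-\mu_r)},\qquad s=0,\dots,N,
\end{equation}
where $\adj$ denotes the adjugate matrix. If $\Delta=\Delta_0$, these are the spectral projections of $M$.

\begin{lem}\label{lem2}
On good circles $\|\Pi_0\|\le C$ and $\|\Pi_j\|\le C|\lambda|^m$ for $j\geq1$. If $\bq$ lies in a bounded subset of $X^1$, then $\Pi_0=E+O(1/|\lambda|)$ on these circles, uniformly in $x$ and $\bq$.
\end{lem}
\textbf{Proof:} Solutions of \eqref{lax} satisfy
\begin{equation}\label{mono}
\partial_x|\Psi|^2=-2\im\lambda\,|\phi|^2,\qquad
\partial_x|\ee^{-\ii\lambda x}\Psi|^2=2\im\lambda\,|\ee^{-\ii\lambda x}\psi|^2 .
\end{equation}
Hence $M$ is a contraction for $\im\lambda\ge0$. For $\im\lambda\le0$ its singular values are at least $1$, and their product is $|\det M|=\omega$. In both cases every minor of $M$ is bounded by $\omega$. The numerator in \eqref{Pi} is therefore $O(\omega^N)$ for $s=0$ and $O(\omega)$ for $s\ge1$. The first two bounds now follow from Lemma \ref{lem1}.

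For $\bq\in X^1$, substitute $\Psi=(I-\lambda^{-1}[E,Q])\widetilde\Psi$. The coefficient matrix of the equation for $\widetilde\Psi$ is $\lambda E$ plus a term which is $O(1/|\lambda|)$ in $L^1(x,x+L)$. Gronwall's inequality gives $M=\diag(\ee^{\ii\lambda L},\Theta^{-1})+O(\omega/|\lambda|)$. Inserting this into \eqref{Pi} for $s=0$, and dividing numerator and denominator by $\omega^N$, proves the last claim. $\square$

\section{The Gram form of the general Akhmediev breathers}\label{s3}

Let $\cX_\zeta=\mathbb C[x]\ee^{\ii\zeta x}$ and $\cX=\bigoplus_{\zeta\in\mathbb C_+}\cX_\zeta$. Since $D-\zeta$ is locally nilpotent on $\cX_\zeta$, the operators $\Lambda(D)$, $(D+b_j)^{-1}$, $\ee^{\ii tD^2/2}$ and the translation $\tau=\ee^{\ii LD}$ all act on $\cX$.

For a finite-dimensional subspace $W\subset\cX$, let the row vector $F(x,0)$ be a basis. Then $F(x,t)=\ee^{\ii tD^2/2}F(x,0)$ is a basis of $W^t:=\ee^{\ii tD^2/2}W$. Define
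\begin{equation}\label{K}
G=\int_x^\infty F^\dag F\dd y,\qquad g=-FG^{-1},\qquad
K_Wf=f+g\,\xi_f,\qquad \xi_f=\int_x^\infty F^\dag f\dd y .
\end{equation}
The matrix $G$ is positive definite, and $K_W$ annihilates $W^t$. We define $\bq_W$ by $\overline{q_{W,j}}=K_W\overline{q_j^0}$. Write $\eta_j$ for $\xi_f$ with $f=\overline{q^0_j}$. Then $\eta_j^\dag=\ii q_j^0(D+b_j)^{-1}F$, and so
\begin{equation}\label{gram}
q_{W,j}=q_j^0\,\frac{\det\big(G-\ii F^\dag(D+b_j)^{-1}F\big)}{\det G}.
\end{equation}
For $W=\{0\}$ we set $K_W=I$ and $\bq_W=\bq^0$.

Two identities will be used repeatedly. The first one,
\begin{equation}\label{bil}
\overline{K_Wf}\;K_Wh=\bar fh+\partial_x\big(\xi_f^\dag G^{-1}\xi_h\big),
\end{equation}
follows from $(G^{-1})_x=g^\dag g$. The second one is
\begin{equation}\label{green}
\int_x^\infty\big[F^\dag\Lambda(D)f-(\Lambda(D)F)^\dag f\big]\dd y
=\ii F^\dag f-\sum_j\eta_j\,q_j^0(D+b_j)^{-1}f .
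\end{equation}
It holds for $f\in\cX$ and for $f=\ee^{\ii\chi x}$ with real $\chi\notin\{-b_j\}$. For $F=\ee^{\ii\zeta x}$ and $f=\ee^{\ii\chi x}$ it reduces to
\[
\frac{\Lambda(\chi)-\Lambda(\bar\zeta)}{\chi-\bar\zeta}=1+\sum_j\frac{a_j^2}{(\chi+b_j)(\bar\zeta+b_j)},
\]
which is Proposition 1 of \cite{LZ}. The general case follows by linearity and differentiation in $\chi$ and $\bar\zeta$.

The dispersion relation singles out a finite-dimensional subspace of $\cX$:
\[
n(\zeta)=\sum_{k\ne0}\operatorname{ord}_\zeta\mathcal D_{k\kappa},\qquad
\cX_0=\operatorname{span}\{x^p\ee^{\ii\zeta x}:\ \zeta\in\mathbb C_+,\ 0\le p<n(\zeta)\}.
\]
Since $\mathcal D_{-\alpha}(\chi+\alpha)=\mathcal D_\alpha(\chi)$, we have $\dim\cX_0=2\delta$. A subspace $W\subset\cX_0$ is called \emph{admissible} if it is invariant under $\tau$ and $\Lambda(D)$. The breather family is
\begin{equation}\label{B}
\cB=\{\Gamma\bq_W(\cdot,0):\ \Gamma\in\mathcal G,\ W\text{ admissible}\}.
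\end{equation}
If $W$ is spanned by functions $\ee^{\ii\zeta x}+c\,\ee^{\ii(\zeta+\alpha)x}$ with $\mathcal D_\alpha(\zeta)=0$, then \eqref{gram} is the multi-AB of \cite{LZ}.

A finite-dimensional $\tau$-invariant space $W$ is the direct sum of the generalized eigenspaces of $\tau$, which we call \emph{blocks}. A block lies in $\cX_{\zeta_1}\oplus\dots\oplus\cX_{\zeta_r}$, where the differences $\zeta_{u+1}-\zeta_u$ are positive multiples of $\kappa$. Let $Z$ act on $\cX_{\zeta_u}$ as $D-\zeta_u$. Then $\tau=\ee^{\ii L\zeta_1}\ee^{\ii LZ}$. Taking the logarithm shows that $Z$ is a polynomial in $\tau$ on any finite-dimensional $\tau$-invariant subspace of this sum. In particular $Z$ preserves the block.

\begin{prop}\label{prop1}
For admissible $W$, the function $\bq_W$ is a smooth solution of \eqref{vnls} and \eqref{bc}, and
\begin{equation}\label{dens}
|\bq_W|^2=|a|^2+\partial_x^2\ln\det G .
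\end{equation}
There are diagonal unitary matrices $\Gamma_\pm$ such that $\bq_W-\Gamma_\pm\bq^0\to0$ exponentially in every $X^k$ as $t\to\pm\infty$. The set $\cB$ is invariant under the flow and compact in every $X^k$. On $\cB$ we have $\Delta=\Delta_0$ and $\mathcal H=\mathcal H(\bq^0)$.
\end{prop}
\textbf{Proof:}

\textbf{Step 1: the equation.} Translation by $L$ only changes the basis $F$, so the quotient in \eqref{gram} is periodic. Write $\Lambda(D)F=F\Xi$ with a constant matrix $\Xi$. Then \eqref{green} gives
\[
G\Xi-\Xi^\dag G=\ii F^\dag F+\ii\sum_j\eta_j\eta_j^\dag .
\]
Multiplying by $G^{-1}$ and taking the trace, we find that $\sum_j\eta_j^\dag G^{-1}\eta_j-gF^\dag$ is constant. Since $gF^\dag=\partial_x\ln\det G$, the identity \eqref{bil} yields \eqref{dens}.

Let $\mathcal S=\ii\partial_t-\frac12\partial_x^2$, so that $\mathcal SF=0$. If $\mathcal Sf=0$, then $\mathcal S\xi_f=F_x^\dag f$. In particular $\mathcal SG=F_x^\dag F$. Applying $\mathcal S$ to $gG=-F$ gives $\mathcal Sg=(gF^\dag)_xg$. Hence
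\[
\mathcal SK_Wf=(gF^\dag)_xK_Wf=(|\bq_W|^2-|a|^2)K_Wf .
\]
For $f=\ee^{\ii|a|^2t}\overline{q_j^0}$ this is the complex conjugate of the equation for $q_{W,j}$.

\textbf{Step 2: the limits.} Consider one block, and let $t\to+\infty$. Let $W_u$ consist of the $\cX_{\zeta_u}$-components of those elements whose first $u-1$ components vanish. This space is $Z$-invariant, hence $D$-invariant. The block equals $\{h+\ell h:h\in\bigoplus W_u\}$ for a linear map $\ell$ sending $W_u$ into $\bigoplus_{v>u}\cX_{\zeta_v}$. Because $|\ee^{\ii t\zeta^2/2}|=\ee^{-t\operatorname{Re}\zeta\,\im\zeta}$, the map $\ee^{\ii tD^2/2}\ell\,\ee^{-\ii tD^2/2}$ decays exponentially. Thus $W^t$ converges exponentially, in the Grassmannian of $\cX_0$, to a $D$-invariant space. For $t\to-\infty$ we reverse the order of the exponents.

The quotient in \eqref{gram} depends only on $W^t$, and it does so smoothly with values in $C^k[0,L]$. For a $D$-invariant space we have $DF=FB$ with a constant matrix $B$, and $-F^\dag F=\ii(GB-B^\dag G)$. Therefore
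\[
G-\ii F^\dag(D+b_j)^{-1}F=(B^\dag+b_j)G(B+b_j)^{-1}.
\]
The quotient is then the constant $\det(B^\dag+b_j)/\det(B+b_j)$, which has modulus one.

\textbf{Step 3: the set $\cB$.} The admissible spaces form a closed subset of the Grassmannians of $\cX_0$, and this subset is preserved by $W\mapsto W^t$. This gives compactness and invariance. The conserved quantities $\Delta$ and $\mathcal H$ equal their limits as $t\to\infty$. $\square$

\section{Classification of the isospectral potentials}\label{s4}

In this section $\bq\in X^0$ satisfies $\Delta(\cdot,\cdot;\bq)=\Delta_0$, and all formulas of section \ref{s3} are taken at $t=0$. No smoothness of $\bq$ is assumed, which will be needed in section \ref{s5}.

\begin{lem}\label{lem3}
Equation \eqref{lax} with $\lambda=\Lambda(\chi)$ has a solution $\Psi_\chi=(\phi_\chi,\psi_\chi)$ such that $\Psi_\chi(x+L)=\ee^{\ii\chi L}\widehat\Theta\Psi_\chi(x)$ and $\ee^{-\ii\chi x}\Psi_\chi$ is rational in $\chi$, with a denominator independent of $x$. It can be chosen so that $w(x,\chi)=\ee^{-\ii\chi x}\phi_\chi(x)$ has the following properties.
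\begin{itemize}
\item[(a)] The poles of $w$ lie in $\im\chi<0$, and $w(x,\infty)=1$.
\item[(b)] $w(\cdot,\zeta)\not\equiv0$ for every $\zeta\in\mathbb C_+$.
\item[(c)] For real $\chi$, the functions $\phi_{\chi+k\kappa}$, $k\in\mathbb Z$, are orthonormal with respect to $\langle\cdot\rangle$.
\end{itemize}
\end{lem}
\textbf{Proof:}

\textbf{Step 1: rationality.} The projections \eqref{Pi} at $x=0$ are the branches of the single function
\[
\Pi(\chi)=\frac{\adj\big(\ee^{\ii\chi L}-M(\Lambda(\chi),0)\big)}{\partial_\mu\Delta_0(\Lambda(\chi),\ee^{\ii\chi L})},
\]
which is meromorphic in $\mathbb C\setminus\{-b_j\}$. At an exceptional point with $|\lambda|>R_0$, the denominator has at most a simple zero. When it vanishes, $\ee^{\ii\chi L}$ is a double eigenvalue of the unitary matrix $M$, so the adjugate vanishes too. Hence $\Pi$ has finitely many poles.

Put $Y(x,\chi)=\ee^{-\ii\chi x}\Phi(x,\Lambda(\chi))\Pi(\chi)$. Then $Y(x+L,\chi)=\widehat\Theta Y(x,\chi)$, so $\|Y\|$ is periodic. By \eqref{mono}, $\|\Phi\|\le1$ on one of the intervals $[0,L]$ and $[-L,0]$, while $\|\ee^{-\ii\lambda x}\Phi\|\le1$ on the other. We use the first bound on the branches $\chi_j$ and the second on the branch $\chi_0$. Lemma \ref{lem2} then gives $\|Y\|\le C|\lambda|^m$ on good circles, uniformly in $x$.

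Now $1/\lambda$ is a local coordinate at $\chi=\infty$ and at each $\chi=-b_j$. By Cauchy's estimates, $Y$ has poles of order at most $m$ at these points. Thus $Y$ is rational in $\chi$.

\textbf{Step 2: normalization.} Take a nonzero column of $Y$. Its first entry is not identically zero. Otherwise the corresponding $\psi$ would be constant in $x$ with $\psi=\ee^{\ii\chi L}\Theta\psi$, and so would vanish for generic $\chi$. Multiply the column by a rational function of $\chi$ so that its first entry $y(x,\chi)$ is a polynomial in $\chi$, with $y(\cdot,\chi)\not\equiv0$ for every $\chi\in\mathbb C$.

On the real axis $\langle|y(\cdot,\chi)|^2\rangle$ is a positive polynomial. It equals $|p(\chi)|^2$, where $\deg p=\deg y$ and all zeros of $p$ lie in $\im\chi<0$. Divide the column by $p$ and call the result $(w,v)$. Then (b) holds, $\langle|w|^2\rangle=1$ for real $\chi$, and
\[
(D+\chi-\Lambda(\chi))w=\bq^\dag v,\qquad (D+\chi)v=\bq w .
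\]
As $\chi\to\infty$, $w$ stays bounded, and the second equation gives $v=O(1/\chi)$. The first equation then gives $Dw(x,\infty)=0$. Multiplying by a constant phase, we obtain (a).

\textbf{Step 3: orthogonality.} For real $\chi$ and $\chi'=\chi+k\kappa$, the function $\Psi_{\chi'}^\dag\Psi_\chi$ is periodic. Its derivative is $\ii(\Lambda(\chi)-\Lambda(\chi'))\overline{\phi_{\chi'}}\phi_\chi$. This proves (c) for generic $\chi$, and by continuity for all real $\chi$. $\square$

\begin{lem}\label{lem4}
There is a finite-dimensional $\tau$-invariant space $W\subset\cX$ such that $\phi_\chi=K_W\ee^{\ii\chi x}$ for $\im\chi\ge0$. It contains no pure exponential $\ee^{\ii\zeta x}$.
\end{lem}
\textbf{Proof:} For $\zeta\in\mathbb C_+$ and $\im\chi\geq0$, the integral $\int_0^\infty s^p\,\overline{\ee^{\ii\zeta s}}\,\ee^{\ii\chi s}\dd s$ is a nonzero multiple of $(\chi-\bar\zeta)^{-p-1}$. By partial fractions and Lemma \ref{lem3}(a), $\phi_\chi=K\ee^{\ii\chi x}$, where
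\[
Kf(x)=f(x)+\int_x^\infty\mathsf k(x,y)f(y)\dd y .
\]
Here $\mathsf k$ is a finite sum of terms $c(x)(y-x)^p\,\overline{\ee^{\ii\zeta(y-x)}}$ with continuous periodic coefficients $c$. Let $W\subset\cX$ be the span of the functions $\overline{\mathsf k(x,\cdot)}$, $x\in\mathbb R$. If $W=\{0\}$ there is nothing to prove.

Otherwise choose a basis $F$ and write $\mathsf k(x,y)=g(x)F(y)^\dag$. By the choice of $W$, the components of the row $g$ are linearly independent. Since $\mathsf k(x+L,y+L)=\mathsf k(x,y)$, we have
\[
F(x+L)=F(x)T,\qquad g(x-L)=g(x)T^\dag,
\]
where the invertible matrix $T$ has spectral radius less than $1$.

The operator $K$ is bounded on $L^2(\mathbb R)$ and commutes with $\tau$. In each fibre of the Floquet--Bloch decomposition it maps the orthonormal basis $\{\ee^{\ii(\chi+k\kappa)x}\}_k$ to an orthonormal system, by Lemma \ref{lem3}(c). Thus $K^*K=I$, which means
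\[
\mathsf k(x,y)+\int_{-\infty}^x\overline{\mathsf k(z,x)}\,\mathsf k(z,y)\dd z=0,\qquad x<y .
\]
Equivalently, $g=-FP$ with $P(x)=\int_{-\infty}^xg^\dag g\dd z$. Hence $P_x=PF^\dag FP$.

If $P(x_0)u=0$ for a constant vector $u$, this differential equation gives $Pu\equiv0$. Then $gu\equiv0$ and so $u=0$. Therefore $P$ is invertible, and $(P^{-1})_x=-F^\dag F=G_x$. Translation by $L$ acts on both $P^{-1}$ and $G$ as $A\mapsto T^\dag AT$. Their constant difference is fixed by this map, so it vanishes. Thus $g=-FG^{-1}$ and $K=K_W$.

Finally, $\ee^{\ii\zeta x}\in W$ would imply $\phi_\zeta\equiv0$, contrary to Lemma \ref{lem3}(b). $\square$

\begin{lem}\label{lem5}
The space $W$ is admissible, and $\bq=\Gamma\bq_W$ for some $\Gamma\in\mathcal G$.
\end{lem}
\textbf{Proof:}

\textbf{Step 1: recovery of the potential.} The equation $D\psi_l=q_l\phi_\chi$ and the Bloch condition determine $\psi_l$ uniquely:
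\[
\psi_l(x)=\frac{\ii}{\ee^{\ii(\chi+b_l)L}-1}\int_x^{x+L}q_l\phi_\chi\dd y .
\]
Write $l\sim j$ if $b_l-b_j\in\kappa\mathbb Z$. The residue of $D\phi_\chi-\Lambda(\chi)\phi_\chi=\bq^\dag\psi_\chi$ at $\chi=-b_j$ is
\begin{equation}\label{res}
a_j^2\phi_{-b_j}=\sum_{l\sim j}\bar q_l\,\langle q_l\phi_{-b_j}\rangle .
\end{equation}
Within one equivalence class the functions $\phi_{-b_j}=\overline{q_{W,j}}/a_j$ are orthonormal, and by \eqref{res} they lie in the span of the $\bar q_l$ of that class. By counting dimensions, the two spans coincide. Hence $\bq=\Gamma\bq_W$ with a constant matrix $\Gamma$ commuting with $\Theta$. Then $\langle q_l\phi_{-b_j}\rangle=a_j\Gamma_{lj}$ for $l\sim j$, and \eqref{res} becomes $\Gamma^\dag\Gamma=I$. Replacing $(\bq,\psi)$ by $(\Gamma^{-1}\bq,\Gamma^{-1}\psi)$, we may assume $\bq=\bq_W$.

\textbf{Step 2: invariance under $\Lambda(D)$.} Let $f=\ee^{\ii\chi x}$ with generic real $\chi$. By \eqref{bil} and the uniqueness just noted,
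\[
\phi_\chi=f+g\xi_f,\qquad \bar q_j=\overline{q_j^0}+g\eta_j,\qquad
\psi_j=\frac{q_j^0f}{\chi+b_j}+\ii\eta_j^\dag G^{-1}\xi_f .
\]
Insert these expressions into the first row of \eqref{lax}. Using $D\xi_f=\ii F^\dag f$ and \eqref{green}, we get
\[
0=D\phi_\chi-\Lambda(\chi)\phi_\chi-\bq^\dag\psi_\chi
=h(x)\int_x^\infty F^\dag f\dd y-g(x)\int_x^\infty(\Lambda(D)F)^\dag f\dd y ,
\]
where $h=Dg-\ii\sum_j\bar q_j\eta_j^\dag G^{-1}$ does not depend on $\chi$. By uniqueness of the Fourier transform, $(\Lambda(D)F)\,g(x)^\dag=F\,h(x)^\dag\in W$ for every $x$. The vectors $g(x)^\dag$ span $\mathbb C^{\dim W}$, so $\Lambda(D)W\subset W$.

\textbf{Step 3: the inclusion $W\subset\cX_0$.} Consider a block with exponents $\zeta_1,\dots,\zeta_r$, and fix $u$. The operator
\[
\prod_{v\ne u}\big(\Lambda(D)-\Lambda(\zeta_v+Z)\big)
\]
preserves the block and annihilates $\cX_{\zeta_v}$ for $v\ne u$. On $\cX_{\zeta_u}$ it acts as $Z^{n_u}$ times an invertible operator, where
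\[
n_u=\sum_{v\ne u}\operatorname{ord}_{\zeta_u}\mathcal D_{\zeta_v-\zeta_u}\le n(\zeta_u).
\]
It therefore maps the block into $W\cap\cX_{\zeta_u}$. This intersection is $Z$-invariant and does not contain $\ee^{\ii\zeta_ux}$, so it is zero. Thus $Z^{n_u}$ annihilates the $\cX_{\zeta_u}$-component of every element of the block, which proves $W\subset\cX_0$. $\square$

Proposition \ref{prop1} and Lemmas \ref{lem3}--\ref{lem5} together give the classification.

\begin{thm}\label{thm1}
A potential $\bq\in X^0$ satisfies $\Delta(\cdot,\cdot;\bq)=\Delta_0$ if and only if $\bq\in\cB$. In the representation \eqref{B}, the space $W$ can be chosen to contain no pure exponential.
\end{thm}

\begin{cor}\label{cor1}
Let $\bq$ be a solution in $X^1$ such that $\dist_{X^0}(\bq(t_n),\mathcal G\bq^0(0))\to0$ along some sequence $t_n$. Then $\bq=\Gamma\bq_W$ with $\Gamma\in\mathcal G$ and $W$ admissible. In particular, $\bq$ approaches the plane wave orbit exponentially in both time directions.
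\end{cor}
\textbf{Proof:} By conservation of $\Delta$ and by \eqref{lip}, $\Delta=\Delta_0$ for real $\lambda$, and hence for all $\lambda$. Now apply Theorem \ref{thm1}, Proposition \ref{prop1} and uniqueness for the Cauchy problem. $\square$

\section{The quantitative relation between perturbed plane waves and breathers}\label{s5}

A small perturbation generally opens infinitely many spectral gaps, so Theorem \ref{thm1} does not by itself give an error bound. We first show that a perturbed solution always stays near a fixed finite-dimensional analytic family.

Let $d\ge1$. For matrices $A_0,\dots,A_{d-1}$ of size $N+1$, let $\widetilde\bq$ be the lower left $N\times1$ block of $A_{d-1}$. Let $\widetilde Q$ be the Hermitian matrix formed from $\widetilde\bq$ as in \eqref{lax}. Consider the closed system
\begin{equation}\label{ode}
DA_k=[E,A_{k-1}]+[\widetilde Q,A_k],\qquad 0\le k\le d-1,\qquad A_{-1}=0 .
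\end{equation}
It is polynomial in the real and imaginary parts of the unknowns. The last term does not change the Frobenius norm of $A_k$, so by induction on $k$ all solutions are global. For initial data $z=(A_k(0))_k$, let $\bq_z\in X^0$ be the restriction of $\widetilde\bq$ to $[0,L)$, extended by \eqref{bc}. This extension may have jumps.

\begin{lem}\label{lem6}
There are an integer $d$, a closed ball $\mathcal K$ of initial data and a constant $C$ with the following property. Let $0<\epsilon\le1$, and let $\bq$ be a solution with $\dist_{X^1}(\bq(0),\cB)\le\epsilon$. Then for every $t$ there is $z\in\mathcal K$ such that
\[
\|\bq(t)-\bq_z\|_{X^0}\le C\epsilon^{1/(2m+2)} .
\]
\end{lem}
\textbf{Proof:} All constants below are independent of $t$, because $\bq(t)$ stays in a fixed bounded subset of $X^1$.

\textbf{Step 1: an exact solution of the Lax equation.} Put $f(\chi)=\prod_j(\chi+b_j)^{m+1}$. Form the matrices \eqref{Pi} with the potential $\bq(t)$, and define
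\[
A(\lambda,x)=r(\lambda)\sum_{s=0}^Nf(\chi_s)\Pi_s(\lambda,x),
\]
where $r$ is a monic polynomial. The sum is symmetric in the roots $\chi_s$. It is a combination of the coefficients of the polynomial $\mu\mapsto\adj(\mu-M)$, which are entire in $\lambda$, with fixed meromorphic weights whose poles are exceptional points. We can therefore choose $r$, independently of $\bq$ and $x$, so that $A$ has no pole in $|\lambda|\le R_0$.

Let $d=\deg r+N(m+1)$. Since $f(\chi_j)=O(|\lambda|^{-m-1})$ for $j\ge1$, Lemma \ref{lem2} gives
\begin{equation}\label{Aas}
A(\lambda,x)=\lambda^d\big(E+O(1/|\lambda|)\big)\quad\text{on good circles.}
\end{equation}
Moreover $DA=[\lambda E+Q,A]$, because $M(\lambda,x)$ depends on $x$ through conjugation by $\Phi$. The Taylor coefficients $A_k(x)$ of $A$ at $\lambda=0$, for $0\le k\le d$, are uniformly bounded and satisfy
\begin{equation}\label{rec}
DA_k=[E,A_{k-1}]+[Q,A_k],\qquad A_{-1}=0 .
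\end{equation}

\textbf{Step 2: the remaining poles have small residues.} Let $\lambda_*$ be exceptional with $|\lambda_*|>R_0$, and let $\mu_0=\mu_j=\mu_*$ there. By Lemma \ref{lem1}, $A$ has at most a simple pole at $\lambda_*$, with residue
\[
\frac{r(\lambda_*)\,\big(f(\chi_0)-f(\chi_j)\big)\,\adj(\mu_*-M(\lambda_*,x))}{(\mu_0'-\mu_j')\prod_{l\ge1,\,l\ne j}(\mu_*-\mu_l)} .
\]
Choose $\bv\in\cB$ within distance $\epsilon$ of $\bq(0)$. The unitary matrix $M(\lambda_*,0;\bv)$ has $\mu_*$ as a double eigenvalue, so $\adj(\mu_*-M(\lambda_*,0;\bv))=0$. By \eqref{lip}, the corresponding adjugate for $\bq(0)$ has norm at most $C\epsilon$.

The matrices $M(\lambda_*,x;\bq(t))$ and $M(\lambda_*,0;\bq(0))$ are unitary and have the same characteristic polynomial, so they are unitarily equivalent. The bound $C\epsilon$ therefore holds for all $x$ and $t$. Consequently the residue is $O(\epsilon|\lambda_*|^{d+m})$.

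\textbf{Step 3: closing the recursion.} Integrate $\lambda^{-d-1}A$ over a good circle of radius $R$. By \eqref{Aas}, Step 2 and Lemma \ref{lem1}(b),
\[
A_d=E+O(R^{-1}+\epsilon R^m).
\]
Put $\epsilon_1=\epsilon^{1/(2m+2)}$ and choose $R$ comparable to $\epsilon_1^{-2}$. Then $A_d=E+O(\epsilon_1^2)$ uniformly in $x$.

By \eqref{rec}, $A_d$ is bounded in $H^2(0,L)$. Interpolation gives $\|DA_d\|_{L^2(0,L)}\le C\epsilon_1$. Equation \eqref{rec} with $k=d$ now shows that $[E,A_{d-1}-Q]=O(\epsilon_1)$ in $L^2(0,L)$. That is, the lower left block of $A_{d-1}$ differs from $\bq(t)$ by $O(\epsilon_1)$ in $L^2(0,L)$.

Hence $(A_0,\dots,A_{d-1})$ solves \eqref{ode} up to an error $O(\epsilon_1)$ in $L^2(0,L)$. Its value $z$ at $x=0$ lies in a fixed ball. Gronwall's inequality on $[0,L]$ completes the proof. $\square$

We use the \L ojasiewicz inequality in the following form \cite{Loj,BM}. Let $h$ be real analytic on $\mathbb R^p$ with nonempty zero set $\mathcal Z$, and let $\mathcal K$ be compact. Then there are $C,\gamma>0$ such that $\dist(z,\mathcal Z)\le C|h(z)|^\gamma$ for all $z\in\mathcal K$.

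\begin{thm}\label{thm2}
For every $N$, every plane wave \eqref{vnls} with $a_j>0$ and distinct $b_j$, and every period $L$, there are constants $\nu,C,c>0$ with the following property. Let $0<\epsilon\le1$, and let $\bq$ be a solution in $X^1$ with $\dist_{X^1}(\bq(0),\cB)\le\epsilon$. This holds in particular if $\|\bq(0)-\bq^0(0)\|_{X^1}\le\epsilon$. Then
\begin{equation}\label{main}
\sup_{t\in\mathbb R}\ \dist_{X^1}(\bq(t),\cB)\le C\epsilon^\nu .
\end{equation}
Moreover, for every $t_0\in\mathbb R$ there are $\Gamma\in\mathcal G$ and an admissible space $W$ such that
\begin{equation}\label{shadow}
\|\bq(t)-\Gamma\bq_W(t)\|_{X^1}\le C\epsilon^{\nu/2}\qquad\text{for }|t-t_0|\le c\ln(1/\epsilon).
\end{equation}
\end{thm}
\textbf{Proof:}

\textbf{Step 1: the estimate in $X^0$.} Define
\[
\mathcal J(\bq)=\int_0^1\!\int_0^{2\pi}\big|\Delta(\lambda,\ee^{\ii\varphi};\bq)-\Delta_0(\lambda,\ee^{\ii\varphi})\big|^2\dd\varphi\dd\lambda .
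\]
This functional is conserved, and $\mathcal J^{1/2}$ is Lipschitz on $X^0$ by \eqref{lip}. Since $\Delta$ is entire in $\lambda$ and polynomial in $\mu$, Theorem \ref{thm1} shows that the zero set of $\mathcal J$ in $X^0$ is exactly $\cB$. In particular $\mathcal J(\bq(t))^{1/2}\le C\epsilon$ for all $t$.

The function $h(z)=\mathcal J(\bq_z)$ is real analytic, because \eqref{ode} and \eqref{lax} together form a polynomial differential system on $[0,L]$. Its zero set $\mathcal Z$ is nonempty, as we see by applying Lemma \ref{lem6} to $\bq^0$ and letting $\epsilon\to0$.

Fix $t$ and take $z$ from Lemma \ref{lem6}. Then $h(z)\le C\epsilon^{1/(m+1)}$. The \L ojasiewicz inequality provides $z'\in\mathcal Z$ with $|z-z'|\le C\epsilon^{\gamma/(m+1)}$. Put $\bv=\bq_{z'}$, so that $\bv\in\cB$. The map $z\mapsto\bq_z$ is Lipschitz on bounded sets, and therefore
\[
\|\bq(t)-\bv\|_{X^0}\le C\epsilon^{2\nu},\qquad 2\nu=\frac{\min(\gamma,1/2)}{m+1}.
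\]

\textbf{Step 2: the estimate in $X^1$.} Since $\mathcal H$ is conserved and is constant on $\cB$, we have $|\mathcal H(\bq(t))-\mathcal H(\bv)|\le C\epsilon$. Put $\mathbf p=\bq(t)-\bv$. Integration by parts gives
\[
\mathcal H(\bq(t))-\mathcal H(\bv)=\frac12\|\mathbf p_x\|_{X^0}^2-\operatorname{Re}\int_0^L\bv_{xx}^\dag\mathbf p\dd x-\frac12\int_0^L\big(|\bq(t)|^4-|\bv|^4\big)\dd x .
\]
The set $\cB$ is bounded in $X^2$ and $\bq(t)$ is bounded in $L^\infty$. Hence the last two terms are $O(\|\mathbf p\|_{X^0})$. It follows that $\|\mathbf p_x\|_{X^0}^2\le C\epsilon^{2\nu}$, which proves \eqref{main}.

\textbf{Step 3: approximation by one exact solution.} At time $t_0$ choose a point of $\cB$ as in \eqref{main}. The solution through it has the form $\Gamma\bq_W$. Both solutions are uniformly bounded in $X^1$, where the nonlinearity is Lipschitz on bounded sets. Their distance is therefore at most $C\epsilon^\nu\ee^{C|t-t_0|}$, and \eqref{shadow} follows. $\square$

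\section{Examples in one- and two-component cases}\label{s6}

\textbf{Case 1: simple roots.} Suppose that $n(\zeta)\le1$ for all $\zeta\in\mathbb C_+$. Let $(\zeta_u,\alpha_u)$, $1\le u\le\delta$, be the unstable modes, with $\alpha_u>0$. The joint eigenspaces of $\tau$ and $\Lambda(D)$ in $\cX_0$ are the planes spanned by $\ee^{\ii\zeta_ux}$ and $\ee^{\ii(\zeta_u+\alpha_u)x}$. An admissible space without pure exponentials is thus spanned by some of the functions
\[
\ee^{\ii\zeta_ux}+c_u\ee^{\ii(\zeta_u+\alpha_u)x},\qquad c_u\ne0 .
\]
In this case $\cB$ consists exactly of the plane wave and the multi-ABs of \cite{LZ}, up to $\mathcal G$.

For $N=2$, $a_1=a_2=1$ and $b_1=-b_2=\beta$, the roots of \eqref{disp} satisfy
\begin{equation}\label{two}
\Big(\chi+\frac\alpha2\Big)^2=\beta^2+\frac{\alpha^2}4-1\pm\sqrt{(\alpha^2-4)\beta^2+1}.
\end{equation}
The choice $\beta=2$, $\kappa=9/2$ gives $\delta=1$. Every small perturbation of this background remains for all time near the plane wave or near a fundamental AB, up to translations and phases.

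\textbf{Case 2: a double root.} In \eqref{two} take $\beta^2=1/3$ and $\kappa=1$. Then $\zeta=-\frac12+\ii\sqrt{5/12}$ is a double zero of $\mathcal D_1$. Each of $\mathcal D_2$ and $\mathcal D_3$ has one zero in $\mathbb C_+$, and $\delta=4$. Since $\Lambda(\zeta)=\Lambda(\zeta+1)$ and $\Lambda'(\zeta)=\Lambda'(\zeta+1)$, the functions
\[
f_1=\ee^{\ii\zeta x}+c\,\ee^{\ii(\zeta+1)x},\qquad f_2=xf_1+c'\ee^{\ii(\zeta+1)x},\qquad c\ne0,
\]
span an admissible space. Formula \eqref{gram} then gives a spatially periodic breather built from a double spectral point. Theorems \ref{thm1} and \ref{thm2} apply to this background without change. They also apply to the background with three resonant exponents in section 3.2 of \cite{LZ}.

\textbf{Case 3: the error need not be $O(\epsilon)$.} Take $N=1$, $a_1=1$, $b_1=0$ and $\kappa=2$. Then $\delta=0$, and $\cB$ consists of the constants of modulus one. On the background of amplitude $1+\epsilon$, the dispersion relation with $\alpha=2$ has the root $\zeta=-1+\ii\sqrt{2\epsilon+\epsilon^2}$.

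The AB on that background generated by $\ee^{\ii\zeta x}+\ee^{\ii(\zeta+2)x}$ is within $O(\epsilon)$ of $\cB$ at large negative times. At $t=0$, formula \eqref{dens} gives
\[
|q|^2=(1+\epsilon)^2+\partial_x^2\ln\big(1+\varrho\cos(2x+\vartheta)\big),\qquad\varrho=\frac{\sqrt{2\epsilon+\epsilon^2}}{1+\epsilon},
\]
for some real $\vartheta$. Its distance from $\cB$ is then at least a constant times $\sqrt\epsilon$. So \eqref{main} fails for $\nu>1/2$ on this background, and a theorem covering all parameters cannot have a linear error bound.

\section{Conclusion and discussion}\label{s7}

We have shown that, for periodic perturbations of the focusing VNLSE, the dispersion relation determines the nonlinear stage of MI in the following sense. Its non-real roots define a space $\cX_0$ of dimension $2\delta$. The admissible subspaces of $\cX_0$ give all homoclinic orbits. Every small perturbation follows these orbits for all time, with an error bounded by a power of its size. This is compatible with the instability of a single AB, since the approximating breather in \eqref{shadow} may change from one time window to the next.

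Some questions remain. The exponent $\nu$ comes from the \L ojasiewicz inequality and is not computed here. The estimate also does not predict the parameters of the successive breathers, which would require a vector version of the recurrence formulas in \cite{GS}. Finally, the constants depend on $L$, so the rogue wave limit $L\to\infty$ is not covered.

\end{document}
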